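\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\bbR}{\mathbb R}\newcommand{\bbC}{\mathbb C}\newcommand{\bbM}{\mathbb M}
\newcommand{\bG}{\mathbf G}\newcommand{\bK}{\mathbf K}
\newcommand{\fg}{\mathfrak g}\newcommand{\fk}{\mathfrak k}\newcommand{\fp}{\mathfrak p}
\newcommand{\fh}{\mathfrak h}\newcommand{\fu}{\mathfrak u}\newcommand{\ft}{\mathfrak t}
\newcommand{\fn}{\mathfrak n}\newcommand{\fB}{\mathfrak B}
\newcommand{\hg}{\widehat{\mathfrak g}}\newcommand{\hk}{\widehat{\mathfrak k}}
\newcommand{\hr}{\widehat\rho}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
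\newcommand{\cD}{\mathcal D}\newcommand{\cF}{\mathcal F}\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}\newcommand{\cU}{\mathcal U}
\newcommand{\Gr}{\on{Gr}}\newcommand{\Fl}{\on{Fl}}\newcommand{\HC}{\on{HC}}
\newcommand{\Av}{\on{Av}}\newcommand{\Ind}{\on{Ind}}\newcommand{\Coind}{\on{Coind}}
\newcommand{\IC}{\on{IC}}\newcommand{\Hom}{\on{Hom}}\newcommand{\RHom}{\on{RHom}}
\newcommand{\Vect}{\on{Vect}}\newcommand{\Sym}{\on{Sym}}
\newcommand{\is}{\simeq}\newcommand{\bs}{\backslash}\newcommand{\si}{{\infty/2}}

\begin{document}
\title{Localization for real loop groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Beilinson--Bernstein theorem for the loop group $LG_\bbR$ of a noncompact real simple group, establishing a precise form of a conjecture of Chen and Nadler. Constructible sheaves on the enhanced affine flag variety, monodromic and equivariant for the symmetric loop group, are equivalent to complexes of admissible Harish-Chandra modules. Admissibility means finite multiplicities of positive energy representations of $LK_c$. The modules must be understood in a derived sense, and the level of $LK_c$ is shifted. The main steps are a vanishing theorem for semi-infinite cohomological induction and a bottom layer argument on the building. We also obtain a Blattner formula and positivity for the discrete series.
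\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

The subject of this paper is the representation theory of the loop group $LG_\bbR$ of a noncompact real Lie group. Chen and Nadler constructed the geometric side of such a theory, the affine Matsuki correspondence for sheaves. In \cite[\S1.4.3]{CN1} they conjectured that the categories in this correspondence are equivalent to categories of admissible representations of $LG_\bbR$. Admissible was to mean that the restriction to the compact loop group $LK_c$ is a pro-object in positive energy representations. The categories of representations were left undefined, since the usual constructions by global sections did not appear to produce them.

We give the conjecture a precise form and prove it. Our results are the following.
\begin{enumerate}
\item An {\em obstruction}: modules in the ordinary sense, even on pro-vector spaces, satisfy the relation that characterizes the compact theory.
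\item A {\em localization theorem}, identifying perverse sheaves with admissible Harish-Chandra modules in a derived sense. It classifies the irreducible admissible modules of regular integral infinitesimal character.
\item A {\em Blattner formula} for the $LK_c$-types of standard modules, and {\em positivity} for the discrete series.
\end{enumerate}

\subsection{The finite-dimensional model}
Let $G$ be a simple, simply connected complex group and $\theta\neq1$ an involution. The fixed subgroup $K$ is connected, and we write $\fg=\fk\oplus\fp$. Let $G_\bbR$ be the corresponding real form and $K_c$ its maximal compact subgroup.

Global sections identify $K$-equivariant perverse sheaves on the flag manifold with the admissible $(\fg,K)$-modules of a given regular integral infinitesimal character \cite{BB}. Three facts enter. First, there is an equivalence of large derived categories. Second, the sections of a nonzero perverse sheaf form a nonzero representation of $K$, placed in a single degree. Third, finite length is equivalent to finiteness of the $K$-multiplicities. The Matsuki correspondence for sheaves \cite{MUV} relates this to the globalization of $G_\bbR$-equivariant sheaves in \cite{KS}.

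For loop groups, the first fact follows from work of Campbell and Dhillon \cite{CD}. We prove the second and the third.

\subsection{Harish-Chandra modules for loop groups}
Put $\cK=\bbC((t))$, $\bG=G(\cK)$ and $\bK=K(\cK)$. Let $\hg\supset\hk$ be the affine Lie algebras, and $e_\psi$ a highest root vector of $\fg$. Our first result rules out the literal reading of the conjecture.

\begin{prop}[Proposition \ref{nogo} below]
Suppose $K$ is not a torus. Let $V\ne0$ be a topological $\hg$-module of level $k$ whose restriction to $\hk$ is a projective limit of smooth integrable modules. Then $k$ is a nonnegative integer and $e_\psi(z)^{k+1}=0$ on $V$.
\end{prop}

For a smooth module, this relation says that the module is integrable for the whole of $\hg$. It does not involve the real form.

We therefore follow the proposal of Gaitsgory that was carried out for Harish-Chandra bimodules in \cite{CD}. Fix a dominant integral weight $\Lambda$ of $\hg$, of level $\ell\geq0$, and put
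\[\lambda=-\Lambda-2\hr,\qquad \kappa=-(\ell+2h^\vee)(\ ,\ ),\]
where $(\ ,\ )$ is the basic form. Thus $\lambda$ is an arbitrary regular antidominant integral weight, and $\kappa$ is its level. Let $\cC$ be the renormalized derived category of smooth $\hg$-modules of level $\kappa$. Let $\cC_\lambda\subset\cC$ be the subcategory generated under $\bG$ by the Verma module $\bbM(\lambda)$. It plays the role of the modules with generalized infinitesimal character $\lambda$. We define
\[\HC_\lambda=(\cC_\lambda)^{\bK}.\]

Unless $K$ is a torus, the objects of $\HC_\lambda$ have no cohomology in any degree. So it is not evident that they resemble representations, or that they include an abelian category. They can, however, be restricted to $\hk$. The $\bK$-equivariant $\hk$-modules of level $\kappa$ turn out to be dual to positive energy representations \cite{PS} of the positive definite level
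\begin{equation}\label{level}
\kappa'=-\kappa|_\fk-\on{Kil}_\fk=\ell(x,y)+\on{tr}_\fp(\on{ad}x\on{ad}y).
\end{equation}
Let $X^+$ be the set of dominant integral weights of $\hk$ of level $\kappa'$, and let $L(\mu)$, for $\mu\in X^+$, be the irreducible modules. Restriction amounts to a family of {\em multiplicity complexes} $\Phi_\mu(\cM)$, $\mu\in X^+$ (Proposition \ref{types}). They carry the energy operator $E=L_0^\fg-L_0^\fk$.

\begin{definition}\label{adm}
Let $\HC_\lambda^{\leq0}$ consist of the objects all of whose multiplicity complexes lie in degrees $\leq0$. We will see that this defines a $t$-structure. The objects of its heart are called {\em Harish-Chandra modules}. Such a module $\cM$ is {\em admissible} if each $\Phi_\mu(\cM)$ is a direct sum of finite-dimensional generalized eigenspaces $\Phi_\mu(\cM)_e$ of $E$, with $e$ real and bounded below. We write $\HC_\lambda^{adm}$ for the category of bounded objects with admissible cohomology.
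\end{definition}

The definition makes no reference to sheaves. An admissible module has an underlying representation of $LK_c$, which we take contravariantly as in \cite{KS}:
\begin{equation}\label{pro}
\cH(\cM)=\prod_e\cH_e,\qquad \cH_e=\bigoplus_{\mu\in X^+}L(\mu)\otimes\Phi_\mu(\cM)_e^*.
\end{equation}
Each $\cH_e$ is a positive energy representation of finite length, on which rotation acts by $L_0-e$. The energy of the product is in general unbounded below. Thus $\cH(\cM)$ is a pro-object in positive energy representations, as the conjecture predicts.

\subsection{Localization}
Let $\Fl=\bG/I$ be the affine flag variety and $\widetilde\Fl\to\Fl$ its tautological torus torsor. Let $\cD$ be the category of $\bK$-equivariant, unipotently monodromic $D$-modules on $\widetilde\Fl$, and $\cD_c\subset\cD$ its constructible objects. The $\bK$-orbits have well-defined relative dimensions, and these determine a perverse $t$-structure. By \cite{CD}, global sections give an equivalence $\Gamma:\cD\is\HC_\lambda$. Here is our main result.

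\begin{thm}[Theorem \ref{main} below]\label{intro main}\leavevmode
\begin{enumerate}
\item If $\cF\in\cD$ is a nonzero perverse sheaf, then every $\Phi_\mu(\Gamma\cF)$ is concentrated in degree zero, and at least one is nonzero.
\item For perverse $\cF$, the module $\Gamma\cF$ is admissible if and only if $\cF$ has finite length.
\item The functor $\Gamma$ restricts to a $t$-exact equivalence
\[\cD_c\stackrel\sim\longrightarrow\HC_\lambda^{adm}.\]
The irreducible admissible modules are classified by the pairs $(Q,\chi)$ of a $\bK$-orbit $Q\subset\Fl$ and an irreducible equivariant local system $\chi$ on it.
\end{enumerate}
\end{thm}

The proof takes place on the building of $\bG$. The weight $\lambda$ turns a point of an orbit $Q$ into a point $p$ of the building. The midpoint $m$ of $p$ and $\theta p$ determines a $\theta$-stable parahoric, and the standard modules for $Q$ are cohomologically induced from principal series of its Levi factor. We show that the irreducible module always retains a vector from the bottom layer of this induction. Its energy is
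\[-\tfrac12(\ell+h^\vee)\,\delta(Q)^2+O(1),\qquad\delta(Q)=\on{dist}(p,m).\]
This estimate is what makes admissibility detect finite length.

Combining the theorem with \cite{CN1,CN2} relates representations of $LG_\bbR$ to the real affine Grassmannian $\Gr_\bbR$.

\begin{corollary}[Corollary \ref{grass} below]
For every $\lambda$ as above, the category
\[\on{Perv}(G_\bbR(\cO_\bbR)\bs\Gr_\bbR)\is\on{Perv}(K(\cK)\bs\Gr)\]
is equivalent to a Serre subcategory of the admissible Harish-Chandra modules in $\HC_\lambda$.
\end{corollary}

When $K$ and $G$ have equal rank, there are $|W_G|/|W_K|$ orbits with $\delta(Q)=0$. This is Harish-Chandra's count for $G_\bbR$, and we call the corresponding modules the {\em discrete series}.

\begin{thm}[Theorem \ref{unitary} below]
If $\delta(Q)=0$, then every multiplicity space of the corresponding irreducible module is a unitary representation of the coset Virasoro algebra.
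\end{thm}

\begin{remark}
We treat regular integral infinitesimal characters, which correspond to the untwisted sheaves of the Matsuki correspondence. As for $G_\bbR$, a generalized infinitesimal character corresponds to monodromic sheaves; for strict infinitesimal characters see \cite[\S9]{CD}. On the equivariant derived category of $\Gr$, globalization is $t$-exact and fully faithful on the heart, but we do not assert that it is full on complexes. Nor do we assert that $LG_\bbR$ acts by operators on $\cH(\cM)$. The action of $\hg$ lives on the object $\cM$.
\end{remark}

\subsection{Earlier work}
Localization for $\hg$ at negative level is due to Kashiwara and Tanisaki \cite{KT}, and its $\bG$-equivariant form to Campbell and Dhillon \cite{CD}. The closest analogue of our theorem is that of Dhillon and Raskin \cite{DR}. They take Whittaker invariants in place of $\bK$-invariants and obtain modules for $\mathcal W$-algebras. For loop group invariants and integrable representations, see also \cite[\S10]{CFGY}.

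The shift \eqref{level} and the complexes that compute $\Phi_\mu$ occur in the BRST description of coset models \cite{KaS}. Noncompact cosets were studied in this way by Lian and Zuckerman \cite{LZ} in rank one. Bj\"ornsson and Hwang \cite{BH} treated unitarity for highest weight modules in the Hermitian case. We use the duality and signature arguments of Frenkel, Garland and Zuckerman \cite{FGZ} and of Wallach \cite{W}. The midpoint parahoric and the bottom layer are affine versions of constructions of Vogan \cite{V1}, whose finite-dimensional theory is also an input.

\subsection{Organization}
Section \ref{s:hc} proves the obstruction and recalls localization for $\hg$. Section \ref{s:types} constructs the multiplicity complexes. Section \ref{s:orbits} describes the orbits and the perverse $t$-structure. Sections \ref{s:vanishing} and \ref{s:bottom} prove the vanishing and nonvanishing theorems, and Section \ref{s:loc} deduces Theorem \ref{intro main}. Section \ref{s:discrete} treats the discrete series. Appendix \ref{app} lists the categorical facts (A1)--(A4) that we use.

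\section{Harish-Chandra modules}\label{s:hc}
In this section we fix notation, prove the obstruction, and recall the localization theorem for $\hg$.

\subsection{Notation}
Let $\bK^\circ$ be the identity component of $\bK$, and put $\pi=\bK/\bK^\circ=\pi_1(K)$. Let $T_K\subset K$ be the complexification of a maximal torus of $K_c$. Its centralizer $T$ is a maximal torus of $G$. Fix standard Iwahori subgroups $T\subset I\subset\bG$ and $T_K\subset I_K\subset\bK$, and let $\fn_K$ be the pronilpotent radical of $\on{Lie}I_K$. Put $n=\ell+h^\vee$.

An affine weight is a pair consisting of a weight of the torus and a level. For example, $\hr_K=(\rho_K,\frac12\on{Kil}_\fk)$. A subgroup of $\bG$ acts on a module through its preimage in the central extension, and we suppress this from the notation. The operator $L_0$ is always given by the Sugawara construction. We write $X\mapsto X^\dagger$ for the conjugate-linear anti-involution of the polynomial part of $\hg$ attached to the compact loop group $LG_c$. The anti-involution attached to $LG_\bbR$ is $X\mapsto\theta(X^\dagger)$.

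The form $\kappa'$ is positive definite on cocharacters, because $\fk$ acts faithfully on $\fp$. Hence $\pi$ acts on $X^+$ with finite stabilizers and finitely many orbits.

\subsection{The obstruction}

\begin{prop}\label{nogo}
Suppose $K$ is not a torus. Let $V\neq0$ be a module of level $k$ for the polynomial part of $\hg$. Assume that $V=\varprojlim V_i$ as a $\hk$-module, with the $V_i$ smooth and integrable, and that each element of $\hg$ acts continuously. Then $k\in\mathbb Z_{\geq0}$ and $e_\psi(z)^{k+1}=0$ on $V$.
\end{prop}
\begin{proof}
Since $\fp=[\fk,\fp]$, for $X\in\fp$ the operator $Xt^j$ is a sum of commutators $[Yt^j,X']$, where $Y\in\fk$ and $X'\in\fp$ do not depend on $j$. The kernels of $V\to V_i$ are $\hk$-stable. It follows that for every $X\in\fg$ the operators $Xt^j$ are equicontinuous, and tend to zero pointwise as $j\to+\infty$. So normally ordered products converge, and each vector of the vacuum module of level $k$ defines a field on $V$. The vectors that define the zero field form a proper submodule $J$.

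Let $e$ be a long root vector of a simple factor of $\fk$. Then $e(z)^N=0$ on all $V_i$, for an $N$ that depends only on $k$. The set of $X\in\fg$ with $X_{-1}^N|0\rangle\in J$ is therefore a nonzero closed $G$-stable cone, and so it contains $e_\psi$. Now take $N\geq1$ minimal with $(e_\psi)_{-1}^N|0\rangle\in J$. The identity
\[(f_\psi)_1(e_\psi)_{-1}^N|0\rangle=N(k-N+1)(e_\psi)_{-1}^{N-1}|0\rangle\]
gives $k=N-1$.
\end{proof}

\subsection{Localization for $\hg$}
A $D$-module on $\widetilde\Fl$ is called monodromic if it lies in the subcategory generated by pullbacks from $\Fl$. We denote a sheaf on $\Fl$ and its pullback by the same symbol.

\begin{thm}[{\cite{KT}, \cite[\S1.5]{CD}}]\label{known}\leavevmode
\begin{enumerate}
\item There is a $\bG$-equivariant equivalence $\Gamma$ from monodromic $D$-modules on $\widetilde\Fl$ to $\cC_\lambda$. It sends the pullback of $\cF\in D(\Fl)$ to the convolution $\cF\star\bbM(\lambda)$.
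\item Let $j_{w!}$ and $j_{w*}$ be the two perverse extensions of the constant sheaf on a Schubert cell. Then $\Gamma(j_{w!})$ is the Verma module $\bbM(w\cdot\lambda)$, and $\Gamma(j_{w*})$ is its contragredient.
\end{enumerate}
\end{thm}

Taking $\bK$-invariants gives the equivalence $\Gamma:\cD\is\HC_\lambda$. We abbreviate $\Phi_\mu(\Gamma\cF)$ to $\Phi_\mu(\cF)$.

\section{$LK_c$-types}\label{s:types}
In this section we define the multiplicity complexes and compute them on averaged modules.

\subsection{Multiplicity complexes}
Let $\cA$ and $\cA'$ be the renormalized categories of $\hk$-modules of levels $\kappa$ and $\kappa'$. Write $\bbM_K(\nu)$ and $\bbM'(\nu)$ for their Verma modules.

Let $P\supset I_K$ be a connected parahoric of $\bK$, with Levi factor $H_K\supset T_K$ and pronilpotent radical $\fu_K$. Put $\hr(\fu_K)=\hr_K-\rho(\fh_K)$. We use the semi-infinite pairing $\langle\ ,\ \rangle_P$ between $\cA^P$ and $(\cA')^P$, described in (A4). We also use the normalized averaging functor
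\[\Av_P=\Av_!^{P\to\bK}[\dim P/I_K].\]
Its analogue for $\bK^\circ$ is denoted $\Av_P^\circ$.

For $\mu\in X^+$, and for $\cM$ in $\cC^{\bK}$ or in $\cA^{\bK^\circ}$, define
\[\Phi_\mu(\cM)=\RHom_{\cA^{I_K}}\big(\bbM_K(-\mu-2\hr_K),\cM\big)=\langle\cM,\bbM'(\mu)\rangle_{I_K}.\]
This functor commutes with colimits. Put $V_\mu=\bigoplus_{\sigma\in\pi}L(\sigma\mu)$.

\begin{prop}\label{types}\leavevmode
\begin{enumerate}
\item Naturally in $N\in\cA^P$, we have
\[\Phi_\mu(\Av^\circ_PN)\is\langle N,L(\mu)\rangle_P,\qquad\Phi_\mu(\Av_PN)\is\langle N,V_\mu\rangle_P.\]
\item The functor $(\Phi_\mu)_\mu:\cA^{\bK^\circ}\to\prod_{\mu\in X^+}\Vect$ is an equivalence.
\end{enumerate}
\end{prop}

Thus an object of $\cA^{\bK^\circ}$ is the same thing as a functional $L(\mu)\mapsto\Phi_\mu$ on positive energy representations. An object of $\cA^\bK$ is a $\pi$-equivariant functional. This equivariance extends the action on \eqref{pro} to all components of $LK_c$.

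The proposition rests on a form of the Borel--Weil theorem.

\begin{lemma}\label{BW}
For $\mu\in X^+$ we have $\Av_{I_K}^\circ\bbM'(\mu)\is L(\mu)$ in $(\cA')^{I_K}$.
\end{lemma}
\begin{proof}
Filter the dualizing sheaf of $\bK^\circ/I_K$ by the dimension of Schubert cells. This writes the average as a colimit of objects $F_i$ with
\[F_i/F_{i-1}=C_i[i],\qquad C_i=\bigoplus_{|w|=i}j_{w*}\star\bbM'(\mu).\]
The cells are affine spaces, so $j_{w*}\star\bbM'(\mu)$ is a module, and its character is that of $\bbM'(w\cdot\mu)$. The cohomology of the average is the homology of the complex $C_\bullet$. It is integrable, since the average is equivariant for every parahoric. By linkage, the only integrable composition factor of $\bigoplus C_i$ is one copy of $L(\mu)$ in $C_0$. Hence $C_\bullet$ resolves $L(\mu)$.

We must still exclude a contribution in degree $-\infty$. For $i\geq1$, the fiber of $F_i\to L(\mu)$ is $Y_i[i]$ for a submodule $Y_i\subset C_i$. The lowest eigenvalue of $L_0$ on $C_i$ tends to $+\infty$ with $i$. Fix a weight $\nu$. On
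\[\RHom(\bbM'(\nu),Y_i)=C^*(\fn_K,Y_i)_\nu\]
the operator $L_0$ acts on cohomology by a scalar that depends only on $\nu$. Its eigenvalues on cochains are bounded below by those on $Y_i$. So this complex is acyclic for large $i$. The Verma modules are compact generators, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{types}]
By \eqref{adjoint}, $\Phi_\mu(\Av_P^\circ N)=\langle N,\Av^\circ_{I_K}\bbM'(\mu)\rangle_P$. Lemma \ref{BW} gives the first formula in (1). Averaging over all of $\bK$ takes the sum of the $\pi$-twists, which gives the second.

The category $\cA^{\bK^\circ}$ is generated by the compact objects $\Av^\circ_{I_K}\bbM_K(\nu)$. Apply \eqref{zuck} to a minimal parahoric and use Bott's theorem for $\on{SL}_2$. We find that this object vanishes if a simple reflection fixes $\nu+\hr_K$. Otherwise, the dot action of that reflection changes the object only by a shift. The level of $\nu+\hr_K$ is negative definite, so we can move it into the antidominant chamber. Hence the objects $R_\mu=\Av^\circ_{I_K}\bbM_K(-\mu-2\hr_K)$, $\mu\in X^+$, already generate. They corepresent the $\Phi_\mu$. By (1) and \eqref{shapiro},
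\[\RHom(R_\mu,R_{\mu'})=C^*(\fn_K,L(\mu))_{\mu'}.\]
By \cite{GL}, this is $\bbC$ if $\mu=\mu'$ and is zero otherwise. This proves (2).
\end{proof}

\subsection{Energy}
The difference $E=L_0^\fg-L_0^\fk$ commutes with $\hk$ and is fixed by $\bK$. It is therefore an endomorphism of the restriction functor $\cC^{I_K}\to\cA^{I_K}$, and it acts on each $\Phi_\mu$.

Let $m\in\ft_K$ be a point of the closed fundamental alcove of $\bK$, and let $P$ be its parahoric. Put $D=L_0-m$. For a $(\hg,P)$-module $N$, let $D$ act on the complex $C^\si(N,V_\mu)$ of \eqref{brst} by the sum of its actions on $N$, on $V_\mu$ and on the exterior factors. On $N$ we use $L_0^\fg$.

\begin{lemma}\label{energy}
Under $H^*\Phi_\mu(\Av_PN)\is H^*C^\si(N,V_\mu)$, the operator $E$ corresponds to $D$.
\end{lemma}
\begin{proof}
By (A3), $E$ acts on the average through its action on $N$. On $C^\si(N,V_\mu)$, the difference $D-E$ is the total Sugawara operator of $\hk$ minus the total action of $m$. The former is null-homotopic by (A4). The latter vanishes on $H_K$-invariants.
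\end{proof}

\section{$K(\cK)$-orbits on $\Fl$}\label{s:orbits}
In this section we attach a $\theta$-stable parahoric to each orbit, and use it to construct the standard sheaves.

\subsection{The midpoint}
Let $\fB$ be the building of $\bG$, with the metric given by the basic form. Its fixed locus $\fB^\theta$ is the extended building of $\bK$ \cite{PY}. A point $y$ in the apartment of a maximal torus defines a weight $\xi_y$ of that torus, of level $n$. For the standard torus, $\xi_y=(n(y,\cdot),n)$. For every real affine root $a$, the number $\langle\xi_y,a^\vee\rangle$ is a positive multiple of $a(y)$.

Let $p_1$ be the point with $\xi_{p_1}=\Lambda+\hr$. It lies in the open alcove fixed by $I$. For $x=gI\in\Fl$ put $p_x=gp_1$ and $I_x=gIg^{-1}$. Let $m_x\in\fB^\theta$ be the midpoint of $p_x$ and $\theta p_x$. The number
\[\delta(Q)=\on{dist}(p_x,m_x)=\on{dist}(p_x,\fB^\theta)\]
depends only on the orbit $Q=\bK x$.

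The group $\bK$ acts cocompactly on $\fB^\theta$. For each $Q$ we may thus choose $x\in Q$ so that $m=m_x$ lies in a fixed compact subset $\Omega\subset\ft_K$ of the closed fundamental alcove. We keep this choice from now on.

Let $\cP=H\ltimes\cU$ be the parahoric of $m$ in $\bG$, with $T\subset H$. Let $\fu=\on{Lie}\cU$, and let $\fu^-$ be the opposite subalgebra. The groups $H$ and $\cU$ are $\theta$-stable, and $\fh$ is stable under $\dagger$. The stabilizer of $m$ in $\bK^\circ$ is $P=H_K\ltimes\cU^\theta$, where $H_K=(H^\theta)^\circ$. Only finitely many $\cP$ occur.

Let $\cB_H$ be the flag manifold of $H$. There is a projection $\cP x\to\cB_H$, sending $y$ to the image $B_y$ of $I_y\cap\cP$ in $H$. Its fibers are the $\cU$-orbits. Put
\[S=I_x^\theta,\qquad O=Px,\qquad O_H=H_KB_x.\]

\begin{lemma}\label{orbits}\leavevmode
\begin{enumerate}
\item The group $I_x$ contains a $\theta$-stable maximal torus $T_x$. The stabilizer $S$ of $x$ is an extension of $T_x^\theta$ by a prounipotent group, and $S\cap\bK^\circ=S\cap P$.
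\item The Borel subgroups $B_x$ and $\theta B_x$ are opposite. Hence $O_H$ is open in $\cB_H$ and affine.
\item The orbit $O$ is the preimage of $O_H$ in $\cP x$.
\item Only finitely many orbits $Q$ have $\delta(Q)$ below a given bound.
\end{enumerate}
\end{lemma}
\begin{proof}
The prosolvable group $I_x\cap\theta I_x$ is $\theta$-stable and contains a maximal torus of $I_x$, so it contains a $\theta$-stable one. This group fixes $p_x$ and $\theta p_x$, hence also $m$. Part (1) follows.

The apartment of $T_x$ contains $p_x$, $\theta p_x$ and $m$. For a real affine root $a$ of $T_x$ we have
\begin{equation}\label{mid}
a(p_x)+(\theta a)(p_x)=2a(m).
\end{equation}
The roots of $B_x$ are those with $a(m)=0$ and $a(p_x)>0$. By \eqref{mid}, $\theta$ makes all of them negative. This proves (2).

If $a(m)>0$ and $X$ is a root vector for $a$, then \eqref{mid} shows that $X$ or $\theta X$ lies in $\on{Lie}I_x$. The positive imaginary root spaces also lie in $\on{Lie}I_x$. Hence $\fu=\fu^\theta+(\fu\cap\on{Lie}I_x)$, and $\cU^\theta x$ is open in the affine space $\cU x$. It is also closed, being an orbit of a unipotent group. This proves (3).

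If $\delta(Q)$ is bounded, then $p_x$ lies in a bounded set. So there are finitely many possibilities for $\cP$ and $\cP x$. By (2) and (3), these determine $O$, and hence $Q$. This proves (4).
\end{proof}

\subsection{Standard sheaves}
The orbits are locally closed, and each closure is a finite union of orbits; see \cite{CY}. Let $d(Q)$ be the relative dimension of $\on{Lie}I_K$ over $\on{Lie}S$. It does not depend on the choice of $x\in Q$, and
\begin{equation}\label{dim}
d(Q)=\dim O-\dim P/I_K.
\end{equation}

Let $\cD(Q)$ be the analogue of $\cD$ for the preimage of $Q$ in $\widetilde\Fl$. By Lemma \ref{orbits}(1), it is the category of $D$-modules on the torus $T_x/T_x^\theta$ that become unipotently monodromic on $T_x$. It is compactly generated by the objects
\[\cL_\chi=\omega_Q[-d(Q)]\otimes\chi,\]
where $\chi$ runs over the characters of the finite abelian group $\pi_0(S)$. Its compact objects carry a bounded $t$-structure, whose heart consists of the finite extensions of the $\cL_\chi$.

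Put $\nabla(Q,\chi)=j_{Q*}\cL_\chi$. Write $\Delta(Q,\chi)=j_{Q!}\cL_\chi$ for the value of the partially defined left adjoint of $j_Q^!$. Let $\cD_c\subset\cD$ consist of the objects whose $!$-fibers are finite-dimensional and vanish off finitely many orbits.

\begin{prop}\label{standard}
Let $\chi_0$ be a character of $\pi_0(S\cap P)$, and $\cL$ the corresponding local system on $O$, placed in perverse degree. Then the objects $\Delta(Q,\chi)$ exist, and
\[\Av_P(j_{O!}\cL)=\bigoplus_\chi\Delta(Q,\chi),\qquad\Av_P(j_{O*}\cL)=\bigoplus_\chi\nabla(Q,\chi),\]
where $\chi$ runs over the extensions of $\chi_0$ to $\pi_0(S)$. Either family generates $\cD_c$ as a triangulated category, and $\cD=\Ind(\cD_c)$.
\end{prop}
\begin{proof}
Averaging is pushforward along the ind-proper map $a:\bK\times^P\overline O\to\Fl$. The restriction of $a$ to $\bK\times^PO$ is the finite covering $\bK/(S\cap P)\to\bK/S=Q$. With \eqref{dim}, this gives the formula for $\nabla$ by base change and the formula for $\Delta$ by adjunction.

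If $gP$ lies in the fiber $a^{-1}(y)$, then $\on{dist}(gm,p_y)\leq\delta(Q)$. So the fibers are of finite type. By Lemma \ref{orbits}(4), they are empty off finitely many orbits. Base change now shows that $\Delta(Q,\chi)\in\cD_c$.

The $\nabla$'s generate $\cD_c$ by induction on the support. The cone of $\Delta(Q,\chi)\to\nabla(Q,\chi)$ lies in $\cD_c$ and has smaller support, so the $\Delta$'s generate it too. The $\Delta$'s are compact, since $j_Q^!$ is continuous. They generate $\cD$, since the functors $j_Q^!$ are jointly conservative.
\end{proof}

We may therefore glue the $t$-structures on the orbits \cite[\S1.4]{BBD}. The category $\cD_c^{\leq0}$ is generated under extensions by the $\Delta[i]$, and $\cD_c^{\geq0}$ by the $\nabla[-i]$, for $i\geq0$. The heart has finite length. Its simple objects are the images $\IC(Q,\chi)$ of ${}^pH^0\Delta\to{}^pH^0\nabla$. We extend this {\em perverse} $t$-structure to $\cD$ by continuity.

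\begin{remark}\label{twist}
Two extensions of $\chi_0$ differ by a character of $\pi$. Twisting the $\bK$-equivariant structure by such a character does not change $\Phi_\mu$ or $E$. So all the summands in Proposition \ref{standard} have the same multiplicity complexes, compatibly with the maps $\Delta\to\nabla$.
\end{remark}

\section{The vanishing theorem}\label{s:vanishing}
In this section we prove the following.

\begin{thm}\label{vanishing}
The complexes $\Phi_\mu(\Delta(Q,\chi))$ and $\Phi_\mu(\nabla(Q,\chi))$ are concentrated in degree zero. They are sums of finite-dimensional eigenspaces of $E$, with real eigenvalues bounded below. In particular, $\Phi_\mu$ is $t$-exact on $\cD$.
\end{thm}

Fix $Q$ and $\chi_0$, and consider the objects
\[N_!=\Gamma(j_{O!}\cL),\qquad N_*=\Gamma(j_{O*}\cL)\]
of $\cC^P$. By Propositions \ref{types} and \ref{standard}, we have to study $\langle N_!,V_\mu\rangle_P$ and $\langle N_*,V_\mu\rangle_P$.

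\subsection{Standard modules}
Choose an Iwahori subgroup $I_0$ with $T\subset I_0\subset\cP$. Let $\hr_0$ be its Weyl vector, and put $\hr(\fu)=\hr_0-\rho_H$. The fiber of $\cP x\to\cB_H=\cP/I_0$ over the base point is a single $I_0$-orbit $Y$. It contains a unique point $y$ with $p_y$ in the standard apartment. Since $\cP$ fixes $m$, we have $\on{dist}(p_y,m)=\delta(Q)$. The weight
\begin{equation}\label{nu}
\nu=-\xi_{p_y}-\hr_0
\end{equation}
is regular antidominant for $H$, so the Verma module $\bbM_H(\nu)$ for $\fh$ is irreducible.

By Lemma \ref{orbits}(3), $\cL$ is pulled back from a local system $\cL_H$ on $O_H$. Let $Z_!$, $Z$ and $Z_*$ be the $(\fh,H_K)$-modules obtained by convolving $j_{O_H!}\cL_H$, $\IC(O_H,\cL_H)$ and $j_{O_H*}\cL_H$ with $\bbM_H(\nu)$. By \cite{BB}, this convolution is an equivalence from $H_K$-equivariant perverse sheaves on $\cB_H$ to modules of finite length with the infinitesimal character of $\bbM_H(\nu)$.

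We write $(-)^\vee$ for the Hermitian dual with respect to $\dagger$. It is taken separately on each $H_K$-isotypic component of each eigenspace of $D=L_0-m$. Let $\Ind$ denote induction from $\fh+\fu$ to $\hg$. Let $\Coind$ denote graded coinduction from $\fh+\fu^-$, so that $\Ind(Z')^\vee=\Coind(Z'^\vee)$.

\begin{lemma}\label{modules}
We have
\[N_!\is\Ind(Z_!),\qquad N_*\is\Coind(Z_*)\is N_!^\vee.\]
The lowest eigenspaces of $D$ are $Z_!$ and $Z_*$. On them, the canonical map $N_!\to N_*$ has image $Z$.
\end{lemma}
\begin{proof}
We have $\cP x=\cP\times^{I_0}Y$, and convolution is pushforward along a proper map. So Lemma \ref{orbits}(3) gives
\[j_{O!}\cL=j_{O_H!}\cL_H\star j_{Y!},\qquad j_{O*}\cL=j_{O_H*}\cL_H\star j_{Y*}.\]
Apply Theorem \ref{known}(2) with $I_0$ in place of $I$. It gives $\Gamma(j_{Y!})=\Ind\bbM_H(\nu)$ and $\Gamma(j_{Y*})=\Coind\bbM_H(\nu)$. Both $\Ind$ and $\Coind$ commute with convolution on $H$, by (A3). Hence $N_!=\Ind(Z_!)$ and $N_*=\Coind(Z_*)$. The operator $D$ acts on $Z_!$ and $Z_*$ by a scalar determined by the infinitesimal character.

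Since $O_H$ is open and affine, $Z_!$ is the projective cover of $Z$ and $Z_*$ is its injective hull, among modules with this infinitesimal character. The infinitesimal character is real, so $(-)^\vee$ is an exact duality of this category.

We claim that $Z^\vee\is Z$. By \cite[Proposition 10.7]{ALTV}, an irreducible $(\fh,H^\theta)$-module with real infinitesimal character has a $\dagger$-invariant Hermitian form, definite on its lowest types. Our $Z$ is a summand of such a module restricted to $H_K$. It meets the lowest types, since the component group permutes the summands transitively. So the form is nonzero on $Z$, which proves the claim. Hence $Z_!^\vee\is Z_*$ and $N_!^\vee\is N_*$.

The map $N_!\to N_*$ is nonzero by Theorem \ref{known}(1). A map out of $\Ind(Z_!)$ is determined by its restriction to $Z_!$. Finally, $\Hom(Z_!,Z_*)$ is one-dimensional, and its nonzero elements have image $Z$.
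\end{proof}

\subsection{Proof of Theorem \ref{vanishing}}
Let $N$ be $N_!$ or $N_*$. The operator $D$ is diagonalizable on $N$, with real discrete spectrum bounded below, and its eigenspaces have finite $H_K$-multiplicities. The same holds for $V_\mu$ and the exterior factors of \eqref{brst}, where the eigenspaces are finite-dimensional. So $C^\si(N,V_\mu)$ is a sum of finite-dimensional eigenspaces of $D$, with spectrum bounded below. By Lemma \ref{energy}, this proves the assertion about $E$.

We next show that $\langle N,V_\mu\rangle_P$ lies in degrees $\geq0$. By \eqref{shapiro}, it suffices to write $N|_{\hk}$ as a colimit of successive extensions of objects $\Ind_P^{\hk}W$, with $W$ in degrees $\geq0$.

For $N_!$, the Poincar\'e--Birkhoff--Witt filtration does this, with
\begin{equation}\label{pbw}
W=Z_!\otimes\Sym^j\big(\fg(\cK)/(\fk(\cK)+\on{Lie}\cP)\big),\qquad j\geq0.
\end{equation}
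For $N_*$, put $S_0=S\cap P$, and let $\bbM_x$ be the translate of $\bbM(\lambda)$ induced from $I_x$. The sheaf $j_{O*}\cL$ is the $*$-average of the delta function at $x$, twisted by $\chi_0$ and shifted by $\dim O$. Hence
\[N_*=\Av_*^{S_0\to P}(\bbM_x\otimes\chi_0)[\dim O].\]
The Poincar\'e--Birkhoff--Witt filtration of $\bbM_x\otimes\chi_0$ has quotients $\Ind_{S_0}^{\hk}W_j$, for representations $W_j$ of $S_0$. By \eqref{zuck}, the corresponding pieces of $N_*$ are
\[\Ind_P^{\hk}R\Gamma(O,\mathcal W_j\otimes\Omega_O^{top}).\]
These are of the required form.

Finally, $V_\mu^\vee\is V_\mu$, and $N_!^\vee\is N_*$ by Lemma \ref{modules}. So on each eigenspace of $D$, the duality in (A4) identifies $H^iC^\si(N_!,V_\mu)$ with the Hermitian dual of $H^{-i}C^\si(N_*,V_\mu)$. Both complexes therefore also lie in degrees $\leq0$.

The description of $\cD_c^{\leq0}$ and $\cD_c^{\geq0}$ now shows that $\Phi_\mu$ is $t$-exact on $\cD_c$. By continuity it is $t$-exact on $\cD$. \qed

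\medskip
Taking Euler characteristics in \eqref{pbw} gives a Blattner formula.

\begin{corollary}
Let $r=[S:S\cap P]$. Then $r\sum_e\dim\Phi_\mu(\Delta(Q,\chi))_e\,q^e$ equals
\[\sum_i(-1)^i\on{tr}\Big(q^D\ \Big|\ \big(Z_!\otimes\Sym(\fu^-\cap\fp(\cK))\otimes H^i(\fu_K,V_\mu)\otimes\bbC_{2\hr(\fu_K)}\big)^{H_K}\Big).\]
The same formula holds for $\nabla(Q,\chi)$.
\end{corollary}

\section{The bottom layer}\label{s:bottom}
In this section we show that the multiplicity spaces see every simple perverse sheaf.

\begin{thm}\label{bottom}
There is a constant $C$, depending only on $G$, $\theta$ and $\lambda$, with the following property. For every $(Q,\chi)$ there are $\mu\in X^+$ and $e\in\bbR$ such that
\[\Phi_\mu(\IC(Q,\chi))_e\neq0,\qquad\big|e+\tfrac n2\delta(Q)^2\big|\leq C.\]
\end{thm}

We keep the notation of Section \ref{s:vanishing}. We first find a small $H_K$-type in $Z$, and then show that it is the top of an integrable $\hk$-module.

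\subsection{A fine type}
Let $Z^*$ be the linear contragredient of $Z$, and $W_H$ the Weyl group of $H$.

\begin{lemma}\label{fine}
The module $Z^*$ contains an $H_K$-type whose highest weight $\tau$ satisfies
\[\tau+2\rho(\fh_K)=(\xi_m+\beta)|_{\ft_K}\]
for some $\beta$ in the convex hull of $W_H\hr_0$.
\end{lemma}
\begin{proof}
Transport \eqref{nu} to the point $B_x\in O_H$. This shows that the parameter of $Z$ on the $\theta$-stable Cartan subgroup $T_x$ is $-\xi_{p_x}-\hr(\fu)$. Its $\theta$-invariant part is $-\zeta$, where $\zeta=\xi_m+\hr(\fu)$. The weight $\zeta$ vanishes on all coroots of $H$.

By Lemma \ref{orbits}(2), the real form of $H$ is quasisplit and $T_x$ is maximally split. The comparison of the Beilinson--Bernstein and Langlands classifications \cite[\S2]{V2} shows that $Z^*$ is the Langlands subquotient of a principal series for $T_x$. The compact part of its parameter is the central weight $\zeta$.

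We now use two facts from Vogan's theory of lowest types. First, such a subquotient contains a fine type $\tau$, and the parameter $\lambda_a(\tau)$ that the theory attaches to it is $\zeta$ \cite[Chapters 4--6]{V1}. Second, for any type $\tau$, the difference $\tau+2\rho(\fh_K)-\lambda_a(\tau)$ is the nearest point to $\tau+2\rho(\fh_K)$ in the convex hull of the restricted Weyl group orbit of $\rho_H$ \cite[\S\S1--2]{SV}. In particular, this difference is the restriction of a point in the convex hull of $W_H\rho_H$. Since $\hr(\fu)+W_H\rho_H=W_H\hr_0$, the lemma follows.
\end{proof}

\begin{lemma}\label{dominant}
The weight $\mu=\tau-2\hr(\fu_K)$ lies in $X^+$.
\end{lemma}
\begin{proof}
The weight $\mu$ is integral of level $\kappa'$, and is dominant for $H_K$. Let $\gamma$ be a simple affine root of $\hk$ that is not a root of $H_K$. Then $\gamma(m)>0$, and
\[\langle\mu,\gamma^\vee\rangle=\langle\tau+2\rho(\fh_K),\gamma^\vee\rangle-2=\langle\xi_m,\gamma^\vee\rangle+\langle\beta,\gamma^\vee\rangle-2.\]

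The root $\gamma$ is the restriction of a real affine root $a$ of $T$, and both $a$ and $\theta a$ are roots of $\fu$. They generate a root system of type $A_1$, $A_1\times A_1$ or $A_2$. Accordingly, $\gamma^\vee$ equals $a^\vee$, $a^\vee+\theta a^\vee$ or $2(a^\vee+\theta a^\vee)$.

For a root $a$ of $\fu$ and $w\in W_H$, the root $w^{-1}a$ is positive for $I_0$, so $\langle w\hr_0,a^\vee\rangle\geq1$. Hence $\langle\beta,\gamma^\vee\rangle\geq1$. We also have $\langle\xi_m,\gamma^\vee\rangle>0$. So the integer $\langle\mu,\gamma^\vee\rangle$ is greater than $-1$.
\end{proof}

\subsection{Proof of Theorem \ref{bottom}}
Take $\mu$ as in Lemma \ref{dominant}. By Theorem \ref{vanishing}, $\Phi_\mu(\IC)$ is the image of $\Phi_\mu(\Delta)\to\Phi_\mu(\nabla)$. By Proposition \ref{standard} and Remark \ref{twist}, it suffices to study the image of
\[H^0C^\si(N_!,L(\mu))\longrightarrow H^0C^\si(N_*,L(\mu)).\]

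The lowest eigenspace of $D$ on $L(\mu)$ is the irreducible $H_K$-module $F_\mu$ of highest weight $\mu$. The generators of the exterior factors raise $D$ strictly. So the lowest possible eigenspaces of the two complexes are
\[(Z_!\otimes F_\tau)^{H_K}\quad\text{and}\quad(Z_*\otimes F_\tau)^{H_K},\qquad F_\tau=F_\mu\otimes\bbC_{2\hr(\fu_K)}.\]
They lie in degree zero and survive in cohomology. By Lemma \ref{modules}, the image of the first in the second is $(Z\otimes F_\tau)^{H_K}$. This is nonzero by Lemma \ref{fine}.

It remains to estimate the eigenvalue $e$ of $D$ on this space. The point $m$ lies in the compact set $\Omega$, and there are finitely many possibilities for $I_0$. So $\mu$ is bounded, by Lemma \ref{fine}. The contributions of $F_\mu$ and of $\bbC_{2\hr(\fu_K)}$ to $e$ are therefore $O(1)$.

The contribution of $Z$ depends only on its infinitesimal character. We compute it on the highest weight vector of $\Ind\bbM_H(\nu)$. The weight $\nu+\hr_0=-\xi_{p_y}$ has level $-n$ and finite part $-n(p_y,\cdot)$. Thus $L_0$ acts by $-\frac n2|p_y|^2+O(1)$, and $m$ acts by $-n(p_y,m)+O(1)$. Hence
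\[e=-\tfrac n2|p_y-m|^2+O(1)=-\tfrac n2\delta(Q)^2+O(1).\]
This completes the proof. \qed

\section{The localization theorem}\label{s:loc}
In this section we assemble the preceding results.

\begin{thm}\label{main}\leavevmode
\begin{enumerate}
\item The functor $\Phi=(\Phi_\mu)_{\mu\in X^+}$ is $t$-exact on $\cD$, and is nonzero on every nonzero perverse sheaf. We have $\Gamma(\cD^{\leq0})=\HC_\lambda^{\leq0}$.
\item A perverse sheaf $\cF\in\cD$ has finite length if and only if $\Gamma\cF$ is admissible.
\item The functor $\Gamma$ restricts to a $t$-exact equivalence $\cD_c\is\HC_\lambda^{adm}$. The irreducible admissible modules are the $\Gamma(\IC(Q,\chi))$, and these are pairwise nonisomorphic.
\end{enumerate}
\end{thm}
\begin{proof}
Exactness is Theorem \ref{vanishing}. The heart of $\cD$ is the ind-completion of the heart of $\cD_c$. So every perverse sheaf is the union of its subobjects of finite length, and a nonzero one contains some $\IC(Q,\chi)$. Theorem \ref{bottom} then gives the nonvanishing.

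Suppose $\Phi(\cF)$ lies in degrees $\leq0$. Then $\Phi({}^pH^i\cF)=0$ for $i>0$, so ${}^pH^i\cF=0$ for $i>0$. The truncation $\tau^{>0}\cF$ therefore lies in $\cD^{\geq j}$ for all $j$. It receives no nonzero maps from compact objects, so it vanishes. This proves (1), and shows that Definition \ref{adm} does define a $t$-structure.

The module $\Gamma(\IC(Q,\chi))$ is admissible, since its multiplicity spaces are quotients of those of $\Delta(Q,\chi)$. By exactness, the image of every perverse sheaf of finite length is admissible.

Conversely, suppose that $\Gamma\cF$ is admissible. Since $X^+/\pi$ is finite, the eigenvalues of $E$ on all the $\Phi_\mu(\cF)$ have a common lower bound. By Theorem \ref{bottom}, $\delta(Q)$ is bounded on the composition factors $\IC(Q,\chi)$ of $\cF$. By Lemma \ref{orbits}(4), only finitely many pairs $(Q,\chi)$ occur. Each occurs finitely many times, since it contributes to some finite-dimensional space $\Phi_\mu(\cF)_e$. This proves (2).

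Finally, $\cD_c$ consists of the bounded objects whose perverse cohomology has finite length. So (3) follows from (1), (2) and Theorem \ref{known}.
\end{proof}

\subsection{The affine Grassmannian}
By \cite{CN2}, the category $D_c(K(\cK)\bs\Gr)$ of \cite{CN1} is the constructible category of the quotient $\bK\bs\bG/G(\cO)$. Its equivalence with $D_c(G_\bbR(\cO_\bbR)\bs\Gr_\bbR)$ is $t$-exact for the perverse $t$-structures. It is also equivalent to $D_!(LG_\bbR\bs\Gr)$ by the affine Matsuki correspondence.

\begin{corollary}\label{grass}
Pullback to $\widetilde\Fl$, suitably shifted and followed by $\Gamma$, is a $t$-exact functor
\[D_c(K(\cK)\bs\Gr)\longrightarrow\HC_\lambda^{adm}.\]
It identifies the perverse sheaves with a Serre subcategory of the admissible modules.
\end{corollary}
\begin{proof}
The projection $q:\widetilde\Fl\to\Gr$ is a smooth fibration, whose fiber is the base affine space of $G$. Pullback along $q$ commutes with both extensions from an orbit. Over a single orbit it is a smooth pullback in finite dimensions. So, after a shift, it is $t$-exact and preserves simple objects.

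The fiber is homotopy equivalent to $G$, so it is connected and has $H^1=0$. By the projection formula, pullback preserves $\Hom$ and $\on{Ext}^1$ between perverse sheaves. Its image is therefore a Serre subcategory. Now apply Theorem \ref{main}.
\end{proof}

\section{The discrete series}\label{s:discrete}
In this section we consider the orbits with $\delta(Q)=0$. For these, $p_x=m$ lies in an open alcove. So $\cP=I_0$, $H=T$, $S=P=I_K$, and $O$ is a point. There is only one local system. Moreover $N=N_!=N_*$ is the irreducible Verma module with the $\theta$-invariant highest weight $\nu=-\xi_m-\hr_0$. Write $\cM_Q=\Av_{I_K}N$ for the corresponding irreducible admissible module.

If $T_K=T$, these orbits correspond to the cosets of $W_K\ltimes X_*(T)$ in $W_G\ltimes X_*(T)$. So there are $|W_G|/|W_K|$ of them.

The coset Virasoro operators $L_j^\fg-L_j^\fk$ act on $\Phi_\mu$ in the same way as $E$.

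\begin{thm}\label{unitary}
Each $\Phi_\mu(\cM_Q)$ carries a positive definite Hermitian form for which the coset Virasoro algebra acts unitarily.
\end{thm}
\begin{proof}
Give $N$ its Shapovalov form for the anti-involution $X\mapsto\theta(X^\dagger)$ of $LG_\bbR$. Together with the positive form on $V_\mu$ and the standard form on the exterior factors, it induces a nondegenerate form on $C^\si(N,V_\mu)$. This form pairs degree $i$ with degree $-i$, and it descends to cohomology without change of signature. The coset Virasoro algebra acts through $N$ and preserves the form. By Theorem \ref{vanishing}, it suffices to show that the signature equals the Euler characteristic on each eigenspace of $D$.

We use characters for $T_K$ and $D$. Let $\alpha$ run over the weights of $\fu\cap\fk(\cK)$, and $\beta$ over those of $\fu\cap\fp(\cK)$, with multiplicity.

The Verma modules with highest weights $\nu-s\xi_m$, $s\geq0$, are irreducible by \cite{KK}. So the signature on each weight space does not depend on $s$. As $s\to\infty$, the rescaled form tends to the form on $\Sym(\fu^-)$ induced by $-\xi_m([\theta(X^\dagger),Y])$. This is negative definite on $\fu^-\cap\fk(\cK)$ and positive definite on $\fu^-\cap\fp(\cK)$. Hence
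\[\on{sig}N=\frac{e^\nu}{\prod(1+e^{-\alpha})\prod(1-e^{-\beta})},\qquad\on{ch}N=\frac{e^\nu}{\prod(1-e^{-\alpha})\prod(1-e^{-\beta})}.\]

Each $\alpha$ contributes a four-dimensional tensor factor to the exterior algebra. It has a positive line in weight $0$, a hyperbolic plane of odd degree in weight $-\alpha$, and a negative line in weight $-2\alpha$. So the exterior algebra has signature $\prod(1-e^{-2\alpha})$ and Euler characteristic $\prod(1-e^{-\alpha})^2$. Therefore the signature and the Euler characteristic of the complex are both equal to the $T_K$-invariant part of
\[e^{\nu+2\hr_K}\,\on{ch}V_\mu\,\frac{\prod(1-e^{-\alpha})}{\prod(1-e^{-\beta})}.\qedhere\]
\end{proof}

\appendix
\section{Categories with loop group actions}\label{app}
We list the standard facts used above. The foundations are in \cite[\S23]{FG} and \cite{R}; see also \cite{CD,DR}.

\subsection*{(A1) Kac--Moody categories}
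The category $\cC$ is the ind-completion of the triangulated hull of the modules induced from trivial representations of compact open subalgebras. Its $t$-structure is compatible with filtered colimits, and its bounded below part is that of the derived category of smooth modules. Since the level is integral, $\bG$ acts strongly on $\cC$.

For a compact open subgroup $J$, the category $\cC^J$ is compactly generated by the modules induced from finite-dimensional representations of $J$. Its bounded below part is that of the derived category of $(\hg,J)$-modules. The same statements hold for $\cA$ and $\cA'$, and restriction $\cC\to\cA$ is $\bK$-equivariant.

\subsection*{(A2) Averaging}
For a parahoric $P\subset\bK$, the forgetful functor from $\bK$-invariants to $P$-invariants is conservative. Its left adjoint $\Av_!$ is convolution with the dualizing sheaf of the ind-proper scheme $\bK/P$. For compact open subgroups $J\subset J'$, the forgetful functor has a right adjoint $\Av_*$. Both kinds of averaging commute with equivariant functors. If $W$ is a representation of $J$, with associated bundle $\mathcal W$ on $J'/J$, then
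\begin{equation}\label{zuck}
\Av_*^{J\to J'}(\Ind_J^{\hk}W)[\dim J'/J]\is\Ind_{J'}^{\hk}R\Gamma(J'/J,\mathcal W\otimes\Omega^{top}).
\end{equation}

\subsection*{(A3) Convolution}
Let $N$ be a $(\hg,J)$-module, and $\cF$ a complex of $D$-modules supported on a finite type part of $\bK/J$. Then $\cF\star N$ is the de Rham complex of $\cF$ with coefficients in the flat bundle whose fiber at $g$ is $N$. An element $X\in\hg$ acts on that fiber by $\on{Ad}(g^{-1})X$. Hence an element of the completed enveloping algebra that is fixed by $\bK$ acts on $\cF\star N$ through $N$. This identification is natural in $\cF$, and so passes to colimits.

The same description applies to $H$. It shows that convolution on $H$ commutes with tensoring by a flat $(\hg,\fh)$-bimodule whose diagonal $\fh$-action integrates to $H$. The functors $\Ind$ and $\Coind$ are of this form.

\subsection*{(A4) The semi-infinite pairing}
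Since $\kappa+\kappa'=-\on{Kil}_\fk$, semi-infinite cohomology is a $\bK$-invariant perfect pairing between $\cA$ and $\cA'$ \cite[\S9]{R}. It induces continuous pairings $\langle\ ,\ \rangle_P$ on $P$-invariants, which we normalize by
\begin{equation}\label{shapiro}
\langle\Ind_P^{\hk}W,V\rangle_P=C^*\big(P,\,W\otimes V\otimes\bbC_{2\hr(\fu_K)}\big).
\end{equation}
The same formula holds with the two levels exchanged. Invariance says that convolution with a kernel is dual to convolution with its transpose. For the dualizing sheaf, this gives
\begin{equation}\label{adjoint}
\langle\Av_PN,N'\rangle_{I_K}\is\langle N,\Av_{I_K}N'\rangle_P,
\end{equation}
and likewise for $\bK^\circ$. The shift in the definition of $\Av_P$ is the one in Serre duality on $P/I_K$.

On modules, the pairing is computed by the relative BRST complex
\begin{equation}\label{brst}
C^\si(N,V)=\Big(N\otimes V\otimes\textstyle\bigwedge\fu_K^*\otimes\bigwedge\fu_K^-\otimes\bbC_{2\hr(\fu_K)}\Big)^{H_K}.
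\end{equation}
Here the continuous dual $\fu_K^*$ has degree $1$, and $\fu_K^-$ has degree $-1$. The operator $L_0$ acts on the line $\bbC_{2\hr(\fu_K)}$ by a constant depending only on $P$.

We use two properties of this complex. First, the sum of the Sugawara operators of $\hk$ on $N$ and $V$ and of $L_0$ on the remaining factors is null-homotopic \cite{KaS}. Second, suppose that the eigenspaces of $D$ on the complex are finite-dimensional. Then $C^\si(N^\vee,V^\vee)$ is the Hermitian dual of $C^\si(N,V)$ on each eigenspace, with degrees reversed \cite{FGZ}.

\begin{thebibliography}{ALTV}
\bibitem[ALTV]{ALTV} J. Adams, M. van Leeuwen, P. Trapa, D. Vogan, {\em Unitary representations of real reductive groups}, Ast\'erisque 417 (2020).
\bibitem[BB]{BB} A. Beilinson, J. Bernstein, {\em Localisation de $\fg$-modules}, C. R. Acad. Sci. Paris 292 (1981).
\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne, {\em Faisceaux pervers}, Ast\'erisque 100 (1982).
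\bibitem[BH]{BH} J. Bj\"ornsson, S. Hwang, {\em On the unitarity of gauged non-compact WZNW strings}, arXiv:0710.1050.
\bibitem[CD]{CD} J. Campbell, G. Dhillon, {\em Affine Harish-Chandra bimodules and Steinberg--Whittaker localization}, arXiv:2108.02806.
\bibitem[CFGY]{CFGY} L. Chen, Y. Fu, D. Gaitsgory, D. Yang, {\em Representations of loop groups as factorization module categories}, arXiv:2511.02916.
\bibitem[CN1]{CN1} T.-H. Chen, D. Nadler, {\em Affine Matsuki correspondence for sheaves}, arXiv preprint (2018).
\bibitem[CN2]{CN2} T.-H. Chen, D. Nadler, {\em Real groups, symmetric varieties and Langlands duality}, arXiv:2403.13995.
\bibitem[CY]{CY} T.-H. Chen, L. Yi, {\em Singularities of orbit closures in loop spaces of symmetric varieties}, arXiv preprint; see also {\em Matsuki duality for loop groups}, arXiv:2604.15712.
\bibitem[DR]{DR} G. Dhillon, S. Raskin, {\em Localization for affine $\mathcal W$-algebras}, arXiv:2010.11434.
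\bibitem[FG]{FG} E. Frenkel, D. Gaitsgory, {\em $D$-modules on the affine flag variety and representations of affine Kac--Moody algebras}, Represent. Theory 13 (2009).
\bibitem[FGZ]{FGZ} I. Frenkel, H. Garland, G. Zuckerman, {\em Semi-infinite cohomology and string theory}, Proc. Nat. Acad. Sci. USA 83 (1986).
\bibitem[GL]{GL} H. Garland, J. Lepowsky, {\em Lie algebra homology and the Macdonald--Kac formulas}, Invent. Math. 34 (1976).
\bibitem[KK]{KK} V. Kac, D. Kazhdan, {\em Structure of representations with highest weight of infinite-dimensional Lie algebras}, Adv. Math. 34 (1979).
\bibitem[KaS]{KaS} D. Karabali, H. Schnitzer, {\em BRST quantization of the gauged WZW action and coset conformal field theories}, Nuclear Phys. B 329 (1990).
\bibitem[KS]{KS} M. Kashiwara, W. Schmid, {\em Quasi-equivariant $D$-modules, equivariant derived category, and representations of reductive Lie groups}, Progr. Math. 123 (1994).
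\bibitem[KT]{KT} M. Kashiwara, T. Tanisaki, {\em Kazhdan--Lusztig conjecture for affine Lie algebras with negative level}, Duke Math. J. 77 (1995).
\bibitem[LZ]{LZ} B. Lian, G. Zuckerman, {\em BRST cohomology and highest weight vectors. I}, Comm. Math. Phys. 135 (1991).
\bibitem[MUV]{MUV} I. Mirkovi\'c, T. Uzawa, K. Vilonen, {\em Matsuki correspondence for sheaves}, Invent. Math. 109 (1992).
\bibitem[PY]{PY} G. Prasad, J.-K. Yu, {\em On finite group actions on reductive groups and buildings}, Invent. Math. 147 (2002).
\bibitem[PS]{PS} A. Pressley, G. Segal, {\em Loop groups}, Oxford University Press, 1986.
\bibitem[R]{R} S. Raskin, {\em Homological methods in semi-infinite contexts}, arXiv:2002.01395.
\bibitem[SV]{SV} S. Salamanca-Riba, D. Vogan, {\em On the classification of unitary representations of reductive Lie groups}, Ann. of Math. 148 (1998).
\bibitem[V1]{V1} D. Vogan, {\em Representations of real reductive Lie groups}, Progr. Math. 15, Birkh\"auser, 1981.
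\bibitem[V2]{V2} D. Vogan, {\em Irreducible characters of semisimple Lie groups III}, Invent. Math. 71 (1983).
\bibitem[W]{W} N. Wallach, {\em On the unitarizability of derived functor modules}, Invent. Math. 78 (1984).
\end{thebibliography}

\end{document}
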